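# Routing Cost Spanning Trees: Efficient Approximation Schemes and Tight Lower Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Minimum Routing Cost Spanning Tree problem asks for a spanning tree that minimizes the sum of all pairwise distances. In 1998, Wu, Lancia, Bafna, Chao, Ravi, and Tang gave a $(1+\varepsilon)$-approximation running in time $n^{O(1/\varepsilon)}$. We show that this exponent is optimal under Gap-ETH, and that no scheme runs in time $f(\varepsilon)\,n^{O(1)}$ unless FPT = W[1]. Both statements hold for unweighted graphs.

We then give a randomized scheme running in time $(1/\varepsilon)^{O(h/\varepsilon)}\,m\log^2 n$, where $m$ is the number of edges and $h\le\log_2 n$ is the dual VC-dimension of the balls of the graph. Our method yields near-linear time schemes for planar graphs, minor-free graphs, and points in fixed dimension. For Euclidean point sets of arbitrary dimension it takes near-quadratic time, and we show that this cannot be made truly subquadratic under SETH.

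## 1 Introduction

Consider a network of switches that must be kept free of cycles. The operator activates a spanning tree of the available links, and every message follows the unique tree path to its destination. If all pairs of switches communicate equally often, the best tree is the one with the smallest average distance between two switches. Finding it is a classical network design problem, introduced by Hu [13] in 1974. The same objective is known in chemistry as the Wiener index, and it is used to guide multiple sequence alignment [27].

Let $G=(V,E)$ be a connected graph with $n$ vertices, $m$ edges, and edge lengths $w_e\ge0$. We write $d$ for the distance in $G$, and $d_T$ for the distance in a spanning tree $T$. A finite metric space, such as a Euclidean point set, is regarded as a complete graph.

> **Minimum Routing Cost Spanning Tree (MRCT)**
>
> **Input.** A connected graph $G$ with edge lengths, and a probability distribution $\mu$ on $V$.
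>
> **Task.** Find a spanning tree $T$ of $G$ minimizing
> $$\mathsf{cost}(T):=\sum_{\{u,v\}\subseteq V}\mu(u)\mu(v)\,d_T(u,v).$$

We denote the minimum by $\mathsf{OPT}$. In the classical problem $\mu$ is uniform, so the objective is proportional to $W(T):=\sum_{\{u,v\}}d_T(u,v)$. A general $\mu$ gives the product-requirement version [26]. Our algorithms work for every $\mu$, and our lower bounds hold for uniform $\mu$.

### 1.1 Our Results and Techniques

MRCT is NP-hard on unweighted graphs [15], which excludes a fully polynomial approximation scheme unless P = NP. Wu et al. [27] gave a scheme with running time $n^{O(1/\varepsilon)}$. These two results leave the following question: *is there an efficient approximation scheme (EPTAS), that is, one running in time $f(\varepsilon)\,n^{O(1)}$?* To our knowledge, neither such a scheme nor a lower bound was known, for general graphs, for planar graphs, or for points in the plane. We answer the question in all three settings.

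For general graphs, the exponent of Wu et al. is optimal up to a constant factor.

**Theorem 1.** *Consider $(1+\varepsilon)$-approximation algorithms for MRCT with uniform $\mu$ on unweighted bipartite graphs of radius two. Let $f$ be any computable function.*

1. *No such algorithm runs in time $f(\varepsilon)\,n^{O(1)}$, unless FPT = W[1].*
2. *Under ETH, there is a constant $C$ such that none runs in time $f(\varepsilon)\,n^{1/(\varepsilon\log^C(1/\varepsilon))}$.*
3. *Under Gap-ETH, there is a constant $c>0$ such that, for every sufficiently small fixed $\varepsilon$, none runs in time $O(n^{c/\varepsilon})$.*

This hardness requires balls that overlap in many different ways. Let $B(v,r):=\{u\in V:d(u,v)\le r\}$. The *ball dimension* of $G$ is the largest $h$ for which there are $h$ balls such that each of the $2^h$ membership patterns is realized by a vertex. It is the dual VC-dimension of the balls, and it is at most $\log_2 n$.

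**Theorem 2.** *Let $0<\varepsilon\le1/2$. With probability at least $4/5$, a $(1+\varepsilon)$-approximation for MRCT can be computed within the following time bounds.*

1. *$(1/\varepsilon)^{O(h/\varepsilon)}\,m\log^2n$, if the ball dimension is at most $h$, where $h\ge 1$.*
2. *$(1/\varepsilon)^{O(p/\varepsilon)}\,m\log^2n$, if $G$ has no $K_p$ minor. For planar graphs this is $(1/\varepsilon)^{O(1/\varepsilon)}\,n\log^2n$.*
3. *$(1/\varepsilon)^{O(1/\varepsilon)}\,n\log^2n$, for points in a Euclidean space of fixed dimension.*
4. *$2^{(1/\varepsilon)^{O(1)}}n^2\log^2n$, for a metric of negative type given by its distance matrix. This includes $\ell_1$ and $\ell_2$ in every dimension.*

The edge lengths are arbitrary, and arithmetic operations have unit cost. The algorithm can be made deterministic at a polynomial overhead. Thus, unless FPT = W[1], MRCT has an EPTAS on a minor-closed class exactly when that class excludes some graph.

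Item 1 is nearly tight. Since $2^h\le n$, Theorem 1 rules out time $2^{ch/(2\varepsilon)}n^{O(1)}$ under Gap-ETH, so only a factor of $\log(1/\varepsilon)$ in the exponent is in question. The quadratic term in item 4 is also needed.

**Theorem 3.** *Under SETH, for every $\xi>0$ there is an $\varepsilon>0$ such that MRCT with uniform $\mu$ cannot be $(1+\varepsilon)$-approximated in time $O(n^{2-\xi})$ on $n$ points in a Euclidean space of dimension $O_\xi(\log n)$.*

Our reductions are deterministic, so they also apply to randomized algorithms under the randomized versions of the hypotheses.

We now outline the proofs. Wu et al. [27] showed that, in the metric closure of $G$, some near-optimal tree has only $O(1/\varepsilon)$ internal vertices. Their algorithm tries all choices of these vertices. Parameterized clustering algorithms avoid such a search by obtaining a few candidate centers from a sample [18], for instance by discretizing a ball around a sampled point [11]. In our setting, all the relevant vertices do lie in a ball of radius $O(\mathsf{OPT}/\varepsilon)$ around one random vertex. However, this ball need not have a small net, even in a planar graph.

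We therefore group its vertices by their distances to a random sample. Two vertices in one class are nearly interchangeable as endpoints of leaf edges. They may still be far apart, so they are not interchangeable as endpoints of internal edges. We guess only the class of each internal vertex, and let a dynamic program choose the members that make the internal edges cheapest. A shortest-path computation with discounted lengths then produces a spanning tree of $G$.

The lower bound uses the concavity of the objective. An edge with a fraction $\sigma$ of the vertices below it is paid for at rate $\sigma-\sigma^2$. Gathering the vertices into $k$ equal branches therefore saves a $\Theta(1/k)$ fraction of the cost. We construct graphs in which obtaining almost all of this saving requires finding $k$ sets that nearly partition a universe.

### 1.2 Related Problems

**Approximating routing cost.** Wong [24] showed that the best shortest-path tree is a $2$-approximation, and Indyk [14] used sampling to approach this ratio in sublinear time in metric spaces. Wu, Chao, and Tang obtained the ratios $15/8$, $3/2$, and $4/3+\varepsilon$ [25], and extended the scheme of [27] to product requirements [26].

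**Exact algorithms and geometric inputs.** Johnson, Lenstra, and Rinnooy Kan [15] proved NP-hardness by a reduction from Exact 3-Cover. Our graph in Section 3.1 is modeled on theirs, with a different set system. Breitkopf et al. [4] study exact algorithms under structural parameters such as treewidth and modular width. Abu-Affash et al. [1] show that optimal trees in the plane have no crossings, and solve the problem for points in convex position.

**VC-dimension of balls.** Balls in minor-free graphs have bounded VC-dimension [3, 6], and Karczmarz and Zheng [16] bound the pseudodimension of distance vectors. Lemma 11 is a version of these results, which we prove for completeness. Nets of distance vectors derived from the VC-dimension are also used for clustering coresets [7].

## 2 An Efficient Approximation Scheme

Throughout this section, $\mathbb E_v$ denotes expectation over $v\sim\mu$, and $\varphi(\sigma):=\sigma(1-\sigma)$. Root a spanning tree $T$ anywhere, and let $\sigma_e$ be the $\mu$-mass below the edge $e$. Counting the pairs separated by each edge gives
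$$\mathsf{cost}(T)=\sum_{e\in T}w_e\,\varphi(\sigma_e).\tag{1}$$
If the root is a $\mu$-centroid of $T$, then all $\sigma_e\le1/2$. On $[0,1/2]$, the function $\varphi$ is increasing and $\varphi(\sigma)\ge\sigma/2$. Also, since $(\sigma-t)^2\ge0$,
$$\varphi(\sigma)\le t^2+(1-2t)\sigma\quad\text{for all }\sigma,t,\text{ with equality if }t=\sigma.\tag{2}$$

A *skeleton* consists of:

- a tree on the nodes $0,\dots,k-1$, with root $0$ and parent function $\pi$;
- a number $t_i\in[0,1/2]$ for each node $i\ge1$;
- a vertex $c_i\in V$ for each node $i$, where the $c_i$ need not be distinct.

An *assignment* is a map $A$ from $V$ to the nodes. The *load* $\sigma_i$ of node $i$ is the total mass assigned to $i$ and its descendants.

The following subroutine turns a skeleton into a spanning tree without knowing a good assignment. It replaces a concave cost by its tangent, a standard device for concave-cost flows [28].

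**Lemma 4.** *Given a skeleton with $k$ nodes, one can compute in time $O(km\log n)$ a spanning tree $T$ of $G$ such that, for every assignment $A$,*
$$\mathsf{cost}(T)\le\sum_{i\ge1}\bigl(t_i^2+(1-2t_i)\sigma_i\bigr)\,d(c_i,c_{\pi(i)})+\mathbb E_v\,d(v,c_{A(v)}).$$

*Proof.* For each $i\ge1$, compute a shortest path $P_i$ from $c_i$ to $c_{\pi(i)}$. Let $\tau_e:=\max\{t_i:e\in P_i\}$, with $\tau_e:=0$ if $e$ is on no such path. Let $d'$ be the distance under the nonnegative lengths $(1-2\tau_e)w_e$. Let $T$ be a shortest-path tree for these lengths, rooted at $c_0$. By (1) and (2),
$$\mathsf{cost}(T)\le\sum_{e\in T}w_e\tau_e^2+\sum_{e\in T}(1-2\tau_e)w_e\sigma_e\le\sum_{i\ge1}t_i^2\,d(c_i,c_{\pi(i)})+\mathbb E_v\,d'(v,c_0).$$

To bound $d'(v,c_0)$, walk from $v$ to $c_{A(v)}$ and then follow the paths $P_i$ up the skeleton. The first part has discounted length at most $d(v,c_{A(v)})$. The path $P_i$ has discounted length at most $(1-2t_i)\,d(c_i,c_{\pi(i)})$, and it is used with probability $\sigma_i$. Taking expectations proves the lemma. ∎

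Next, define the pseudometric
$$\Delta(c,c'):=\mathbb E_v\,\bigl|d(v,c)-d(v,c')\bigr|.$$
By the triangle inequality, $\Delta(c,c')\le d(c,c')$. For $\eta>0$, the *profile number* $\kappa(\eta)$ is the largest size of a subset of a ball $B(o,\Lambda)$ whose pairwise $\Delta$-distances all exceed $\eta\Lambda$. The maximum is taken over all $o\in V$ and all $\Lambda>0$ with $\Lambda\ge\mathbb E_v\,d(v,o)$.

We fix the parameters
$$q:=\lceil10/\varepsilon\rceil,\qquad\delta:=1/q,\qquad\eta:=\delta^3/1200.$$
We first give an algorithm whose running time depends on $\kappa(\eta)$, and bound this number in Section 2.4. The algorithm does not need to know it.

### 2.1 Preprocessing

**Step 1. Finding the scale.** Draw a vertex $o\sim\mu$. Compute $R:=\mathbb E_v\,d(v,o)$ and set $\Lambda:=5qR$.

**Lemma 5.** *A shortest-path tree rooted at $o$ has cost at most $R$, so $\mathsf{OPT}\le R$. With probability at least $9/10$, we have $R\le20\,\mathsf{OPT}$.*

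*Proof.* By (1), the cost of this tree is at most $\sum_e w_e\sigma_e=R$. The expectation of $R$ is $\sum_{u,v}\mu(u)\mu(v)d(u,v)\le2\,\mathsf{OPT}$. Markov's inequality gives the second statement. ∎

If $R=0$, we return the shortest-path tree. Assume from now on that $R>0$.

**Step 2. Grouping the candidate vertices.** We partition the ball $B(o,\Lambda)$ using a sample.

**Lemma 6.** *With probability at least $9/10$, one can partition $B(o,\Lambda)$ into at most $\kappa(\eta)$ classes such that $\Delta(c,c')\le6\eta\Lambda$ whenever $c$ and $c'$ are in the same class. This takes time $O(\kappa(\eta)\,\eta^{-2}m\log^2n)$.*

*Proof.* Draw $s:=\lceil2\eta^{-2}\ln(20n^2)\rceil$ vertices independently from $\mu$, and run Dijkstra's algorithm from each. Let $\widehat\Delta(c,c')$ be the average of $|d(v,c)-d(v,c')|$ over the sampled vertices $v$.

For $c,c'\in B(o,\Lambda)$, each term lies in $[0,2\Lambda]$. By Hoeffding's inequality and a union bound, $|\widehat\Delta-\Delta|\le\eta\Lambda$ on all such pairs, except with probability $2n^2e^{-s\eta^2/2}\le1/10$. Assume that these estimates hold.

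Scan the vertices of the ball. If the current vertex is within $\widehat\Delta$-distance $2\eta\Lambda$ of an existing representative, put it in that representative's class. Otherwise, make it the representative of a new class.

Distinct representatives are at $\Delta$-distance more than $\eta\Lambda$, so there are at most $\kappa(\eta)$ of them. Every vertex is within $\Delta$-distance $3\eta\Lambda$ of its representative, which gives the bound within a class. The scan takes time $O(ns\,\kappa(\eta))$. ∎

### 2.2 Main Algorithm

A *template* is a skeleton in which only the class of each vertex is specified. It consists of a rooted tree with at most $2q$ nodes, an integer multiple $t_i\in[\delta,1/2]$ of $\delta^2$ for each node $i\ge1$, and a class $Z_i$ for each node $i$.

> **Algorithm 1.** `RoutingTree`$(G,\mu,\varepsilon)$
>
> 1. Compute the classes by Steps 1 and 2.
> 2. **For each** template $(\pi,t,Z)$:
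>    - (a) find vertices $c_i\in Z_i$ minimizing $\sum_{i\ge1}\varphi(t_i)\,d(c_i,c_{\pi(i)})$;
>    - (b) apply Lemma 4 to the skeleton $(\pi,t,c)$, and evaluate the resulting tree by (1).
> 3. **Return** the cheapest tree found.

Line 2(a) is a dynamic program over the template. For a node $i$ and a vertex $x\in Z_i$, let
$$D_i(x):=\sum_{j:\,\pi(j)=i}\ \min_{y\in Z_j}\bigl(D_j(y)+\varphi(t_j)\,d(x,y)\bigr).$$
This is the least cost of the part of the template below $i$, subject to $c_i=x$.

For a fixed $j$, one run of Dijkstra's algorithm computes the inner minimum for all $x$. We scale the edge lengths by $\varphi(t_j)$ and give each $y\in Z_j$ the initial label $D_j(y)$. Finally, we minimize $D_0$ and trace back the choices. Thus line 2(a) takes time $O(qm\log n)$.

### 2.3 Analysis

We first show that a good small skeleton exists inside $B(o,\Lambda)$. The next lemma is a form of the $k$-star theorem of [26, 27], with the bounds on loads and distances that we need.

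**Lemma 7.** *There are a rooted tree with at most $2q$ nodes, vertices $c_i^*\in B(o,\Lambda)$, and an assignment $A$ with loads $\delta<\sigma_i\le1/2$ for all $i\ge1$, such that*
$$\sum_{i\ge1}\varphi(\sigma_i)\,d(c_i^*,c_{\pi(i)}^*)+\mathbb E_v\,d(v,c^*_{A(v)})\le(1+4\delta)\,\mathsf{OPT}.\tag{3}$$

*Proof.* Root an optimal tree $T$ at a centroid $c_0^*$, and let $T_x$ be the subtree rooted at $x$. Process the vertices bottom-up. Mark $x$ if the vertices of $T_x$ that are not in the subtree of an already marked vertex have mass more than $\delta$. The marks account for disjoint sets of mass more than $\delta$, so there are fewer than $q$ of them.

Let $K$ consist of the root, the marked vertices, and their pairwise lowest common ancestors. Then $|K|\le2q$, and $K$ is closed under lowest common ancestors. Let the $c_i^*$ be the vertices of $K$, and let the parent of each be its nearest proper ancestor in $K$. Assign every vertex to its nearest ancestor in $K$, possibly itself.

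The load $\sigma_i$ is the mass of $T_{c_i^*}$. For $i\ge1$, this subtree contains a marked vertex and avoids the centroid. Hence $\delta<\sigma_i\le1/2$.

To prove (3), replace $d$ by $d_T\ge d$ and consider the coefficient of $w_e$, where $e$ joins a vertex $x$ to its parent. If $K\cap T_x$ is nonempty, it has a unique topmost vertex, and we let $a$ be the mass of that vertex's subtree. Otherwise let $a:=0$.

Put $b:=\sigma_e-a$. This is the mass of the vertices of $T_x$ that are assigned outside $T_x$. If $x\in K$, then $b=0$. Otherwise $x$ is unmarked, so $b\le\delta$. The coefficient of $w_e$ is therefore
$$\varphi(a)+b=\varphi(\sigma_e)+2ab+b^2\le\varphi(\sigma_e)+2\delta\sigma_e\le(1+4\delta)\,\varphi(\sigma_e).$$
Summing over $e$ gives (3).

It remains to locate the vertices. We have $\mathbb E_v\,d(v,c_0^*)\le\sum_ew_e\sigma_e\le2\,\mathsf{OPT}$, so the triangle inequality gives $d(o,c_0^*)\le R+2\,\mathsf{OPT}$. Every tree edge between $c_0^*$ and $c_i^*$ has $\varphi(\sigma_e)\ge\delta/2$, so $d(c_0^*,c_i^*)\le2q\,\mathsf{OPT}$. Since $\mathsf{OPT}\le R$, we get $d(o,c_i^*)\le(3+2q)R\le\Lambda$. ∎

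**Lemma 8.** *With probability at least $4/5$, Algorithm 1 returns a $(1+\varepsilon)$-approximation in time $(\kappa(\eta)/\varepsilon)^{O(1/\varepsilon)}\,m\log^2n$.*

*Proof.* Assume the events of Lemmas 5 and 6. There are at most $(kq^2\kappa(\eta))^k$ templates with $k$ nodes, where $k\le2q$. Each is handled in time $O(qm\log n)$. This proves the time bound.

Take the tree, the vertices $c_i^*$, and the assignment $A$ from Lemma 7. Consider the template with the same tree in which $Z_i$ is the class of $c_i^*$, and $t_i$ is $\sigma_i$ rounded down to a multiple of $\delta^2$. Since $\delta$ is itself such a multiple,
$$\delta\le t_i\le\sigma_i\le(1+\delta)t_i.$$
It follows that $t_i^2+(1-2t_i)\sigma_i\le(1+\delta)\varphi(t_i)$ and $\varphi(t_i)\le\varphi(\sigma_i)$.

Let $c_i$ be the vertices chosen in line 2(a) for this template. The vertices $c_i^*$ were a feasible choice, so
$$\sum_{i\ge1}\bigl(t_i^2+(1-2t_i)\sigma_i\bigr)d(c_i,c_{\pi(i)})\le(1+\delta)\sum_{i\ge1}\varphi(t_i)\,d(c_i,c_{\pi(i)})\le(1+\delta)\sum_{i\ge1}\varphi(\sigma_i)\,d(c^*_i,c^*_{\pi(i)}).$$
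Moreover, $c_i$ and $c_i^*$ are in the same class. Hence
$$\mathbb E_v\,d(v,c_{A(v)})-\mathbb E_v\,d(v,c^*_{A(v)})\le\sum_i\Delta(c_i,c_i^*)\le12q\eta\Lambda=\frac{\delta R}{20}\le\delta\,\mathsf{OPT}.$$
By Lemma 4 and (3), the tree built in line 2(b) costs at most
$$(1+\delta)(1+4\delta)\,\mathsf{OPT}+\delta\,\mathsf{OPT}\le(1+10\delta)\,\mathsf{OPT}\le(1+\varepsilon)\,\mathsf{OPT}.\qquad∎$$

For a deterministic algorithm, compute all distances, choose $o$ to minimize $R$, and use $\Delta$ in place of $\widehat\Delta$.

### 2.4 Bounding the Profile Number

We use Haussler's packing theorem.

**Proposition 9** ([12]). *Consider a family of VC-dimension at most $h$ in a probability space, and let $0<\beta\le1$. If all pairwise symmetric differences in a subfamily have measure at least $\beta$, then the subfamily has at most $e(h+1)(2e/\beta)^h$ members.*

**Lemma 10.** *If the ball dimension is at most $h$, then $\kappa(\eta)\le e(h+1)(4e/\eta)^h$.*

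*Proof.* Equip $V\times[-\Lambda,\Lambda]$ with the product of $\mu$ and the uniform distribution. For $c\in B(o,\Lambda)$, let
$$S_c:=\{(v,x):d(v,c)\le d(v,o)+x\}.$$
Since $|d(v,c)-d(v,o)|\le\Lambda$, the symmetric difference of $S_c$ and $S_{c'}$ has measure exactly $\Delta(c,c')/(2\Lambda)$.

Also, $(v,x)\in S_c$ if and only if $c\in B(v,d(v,o)+x)$. A shattered set of points thus gives equally many balls with all membership patterns realized. So the family has VC-dimension at most $h$, and we apply Proposition 9 with $\beta=\eta/2$. ∎

**Lemma 11** (cf. [3, 6, 16]). *If $G$ has no $K_p$ minor, then its ball dimension is at most $p-1$.*

*Proof.* Suppose that all membership patterns are realized for the balls $B(v_i,r_i)$, $1\le i\le p$. Put $g_i(x):=d(x,v_i)-r_i$. If $y$ lies on a shortest path from $x$ to $v_i$, the triangle inequality gives
$$g_j(y)-g_i(y)\ge g_j(x)-g_i(x)\quad\text{for every }j.\tag{4}$$

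Let $V_i$ be the set of vertices $x$ for which $i$ is the least index minimizing $g_i(x)$. It is nonempty, since it contains a vertex lying in the $i$-th ball only. By (4), every shortest path from a vertex of $V_i$ to $v_i$ stays in $V_i$. So $V_i$ is connected and contains $v_i$.

For $i\ne j$, take a vertex $z$ lying in the $i$-th and $j$-th balls only. Then $z\in V_i\cup V_j$, say $z\in V_i$. By (4), along a shortest path from $z$ to $v_j$ we have $g_l>g_j$ for all $l\notin\{i,j\}$. This path therefore stays in $V_i\cup V_j$, and it contains an edge between the two sets. Contracting the sets $V_i$ gives a $K_p$ minor. ∎

A metric has *negative type* if there are Euclidean vectors $\psi_v$ with $d(u,v)=\|\psi_u-\psi_v\|^2$. Finite subsets of $\ell_1$ and $\ell_2$ have this property [23].

**Lemma 12.** *If $d$ has negative type, then $\kappa(\eta)\le(1/\eta)^{O(1/\eta^2)}$.*

*Proof.* Translate the vectors so that $\psi_o=0$. The matrix $M:=\mathbb E_v\,\psi_v\psi_v^{\top}$ has trace $\mathbb E_v\,d(v,o)\le\Lambda$. Let $\Pi$ project onto the span of its eigenvectors with eigenvalue above $\eta^2\Lambda/144$. The rank of $\Pi$ is at most $144/\eta^2$.

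Let $c,c'\in B(o,\Lambda)$ and $z:=\psi_c-\psi_{c'}$, so that $\|z\|\le2\sqrt\Lambda$. We have
$$d(v,c)-d(v,c')=d(o,c)-d(o,c')-2\langle\psi_v,z\rangle.$$
By the Cauchy–Schwarz inequality,
$$\Delta(c,c')\le|d(o,c)-d(o,c')|+2\sqrt{z^\top Mz}\le|d(o,c)-d(o,c')|+2\sqrt\Lambda\,\|\Pi z\|+\frac{\eta\Lambda}{3}.$$

Split $[0,\Lambda]$ into $\lceil3/\eta\rceil$ intervals of length at most $\eta\Lambda/3$. Split the ball of radius $\sqrt\Lambda$ in the range of $\Pi$ into $(1/\eta)^{O(1/\eta^2)}$ cells of diameter at most $\eta\sqrt\Lambda/6$. If $d(o,c)$ and $d(o,c')$ share an interval, and $\Pi\psi_c$ and $\Pi\psi_{c'}$ share a cell, then $\Delta(c,c')\le\eta\Lambda$. The bound follows. ∎

*Proof of Theorem 2.* Items 1, 2, and 4 follow from Lemma 8 together with Lemmas 10, 11, and 12.

For item 3, let $D$ be the dimension. Compute a $(1+\varepsilon/3)$-spanner $H$ of the points. It has $O(n/\varepsilon^D)$ edges and can be found in time $O(n\log n+n/\varepsilon^D)$ [5].

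Regard an optimal Euclidean tree, rooted at a centroid, as a skeleton in $H$. Assign every point to itself and take $t_i=\sigma_i$. Lemma 4 and the equality case of (2) show that $H$ has a spanning tree of cost at most $(1+\varepsilon/3)\,\mathsf{OPT}$.

In $H$, the pseudometric $\Delta$ is at most twice the Euclidean distance, and each ball lies in the Euclidean ball of the same radius. A volume bound gives $\kappa(\eta)\le(1/\eta)^{O(D)}$. Now apply Lemma 8 to $H$ with accuracy $\varepsilon/3$, and note that $(1+\varepsilon/3)^2\le1+\varepsilon$. ∎

## 3 Lower Bounds

In this section $\mu$ is uniform, and we work with $W(T)$.

### 3.1 General Graphs

All three parts of Theorem 1 go through one intermediate problem. An *agreement instance* consists of sets $X_1,\dots,X_k$ of Boolean variables, each of size at most $\ell$, and nonempty lists $\mathcal A_i\subseteq\{0,1\}^{X_i}$ of local assignments. Let $N:=\sum_i|\mathcal A_i|$. The *defect* of the instance is the minimum of
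$$\sum_{i=1}^k\bigl|\{x\in X_i:a_i(x)\ne g(x)\}\bigr|$$
over all global assignments $g$ and all choices $a_i\in\mathcal A_i$.

**Lemma 13.** *Let $0<\theta\le1$. One can distinguish defect $0$ from defect at least $\theta k\ell$ in time $(k!\,\ell N)^{O(1)}$, plus at most one call to a $\bigl(1+\frac{\theta}{3000k}\bigr)$-approximation for MRCT. The call is on an unweighted bipartite graph of radius two with at most $27k\cdot k!\,\ell N$ vertices.*

*Proof.* We first build a set system, using a two-element version of the partition gadgets for Set Cover [10]. Put $Q:=k!\,N$ and $L:=3Q\ell$. Let $k_x$ be the number of sets $X_i$ containing the variable $x$.

For every $x$ and every pair $i<j$ with $x\in X_i\cap X_j$, create $Q/k_x$ *links* for $x$, each with ends $i$ and $j$. Each link $\lambda$ contributes two elements $\lambda^0,\lambda^1$ to a universe $U$. An index $i$ is an end of some number $e_i\le Q\ell$ of links. Add $L-e_i\ge2L/3$ further elements, which we call *private* to $i$. Then $|U|=kL$.

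For $a\in\mathcal A_i$, the set $S_{i,a}$ contains the private elements of $i$ and one element of every link with end $i$. For a link $\lambda$ for $x$, this element is $\lambda^{a(x)}$ if $i$ is the smaller end, and $\lambda^{1-a(x)}$ otherwise. Each set has exactly $L$ elements.

Suppose that we choose one set for each index. If the two ends of a link agree on its variable, they cover its two elements once each. If they disagree, one of its elements is uncovered. In particular, if the defect is $0$, then some $k$ sets partition $U$. We may therefore assume that every element is in some set, since otherwise the defect is positive and we are done.

**Claim 14.** *Suppose that the defect is at least $\theta k\ell$. If $U$ is partitioned into parts, each contained in some set $S_{i,a}$, then the parts $P$ satisfy $\sum_P|P|^2\le(1-\theta/18)\,kL^2$.*

*Proof of the claim.* Call a part *large* if it has more than $2L/3$ elements. A large part inside $S_{i,a}$ misses fewer than $L/3$ elements of that set, so it contains more than half of the private elements of $i$. Thus each index has at most one large part. Choose $a_i\in\mathcal A_i$ so that the sets $S_{i,a_i}$ cover all large parts.

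Let $g(x)$ be a majority value among the values $a_i(x)$, and let $b_x\le k_x/2$ be the number of indices that disagree with it. Then $\sum_xb_x\ge\theta k\ell$. The number of links whose ends disagree is
$$\sum_xb_x(k_x-b_x)\frac Q{k_x}\ge\frac Q2\sum_xb_x\ge\frac{\theta kL}6.$$
At least this many elements are uncovered by the chosen sets, and so lie in parts of size at most $2L/3$. Every other element lies in a part of size at most $L$. Summing the size of the part over all $kL$ elements gives
$$\sum_P|P|^2\le kL^2-\frac{\theta kL}{6}\cdot\frac L3.\qquad◁$$

We now build the graph. It has a vertex for each of the $N$ sets and for each element of $U$, and each set is adjacent to its elements. Let $M:=N+|U|$. Add a root $\rho$ adjacent to all the sets and to $3M$ new pendant vertices. The graph is connected and bipartite, and has radius two. Since $N\le|U|$, it has $n=4M+1\le9kL$ vertices.

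**Claim 15.** *For every spanning tree $T$, there is a breadth-first search tree $T'$ rooted at $\rho$ with $W(T')\le W(T)$.*

*Proof of the claim.* Root $T$ at $\rho$, and let $s_e$ be the number of vertices below $e$. Then
$$W(T)=\sum_es_e(n-s_e)=n\sum_v\operatorname{depth}(v)-\sum_{(u,v)}\operatorname{depth}(\operatorname{lca}(u,v)),\tag{5}$$
where the last sum is over all ordered pairs, including those with $u=v$.

Call $v$ *bad* if $\operatorname{depth}(v)>d(v,\rho)$, and let $\beta$ be the total depth of the bad vertices. By bipartiteness, a bad vertex has depth at least $d(v,\rho)+2\ge2d(v,\rho)$. All ancestors of a vertex that is not bad are also not bad. Give each bad vertex a parent that is closer to $\rho$ in the graph, and keep all other parents. The result is a breadth-first search tree $T'$.

The first term of (5) decreases by at least $n\beta/2$. In the last sum, pairs without a bad vertex are unaffected. Pairs with a bad vertex contributed at most $2M\beta$ in $T$, because a pair containing $\rho$ or a pendant vertex together with a bad vertex contributes nothing. Since $n/2\ge2M$, the claim follows. ◁

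In a breadth-first search tree, every set $S$ is a child of $\rho$, and its children form a subset $P_S\subseteq S$. These subsets partition $U$, and every such partition gives a breadth-first search tree. For this tree,
$$\sum_es_e^2=3M+|U|+\sum_S(1+|P_S|)^2.$$
Hence
$$W(T)=C_0-\sum_S|P_S|^2,\qquad\text{where }C_0:=n\sum_vd(v,\rho)-3M-3|U|-N.$$

Let $W_0:=C_0-kL^2$, and note that $W_0\le2n^2\le162k^2L^2$. If the defect is $0$, some tree has value $W_0$. The approximation algorithm then returns a tree of value at most
$$W_0+\frac{162}{3000}\,\theta kL^2<W_0+\frac{\theta kL^2}{18}.$$
If the defect is at least $\theta k\ell$, Claims 14 and 15 show that every tree has value at least $W_0+\theta kL^2/18$. This distinguishes the two cases. ∎

We need two known starting points. The first is Gap-ETH [8, 19]. By the standard degree reduction [20], it gives constants $\alpha,\theta_0>0$ and $B$ with the following property. Consider 3-CNF formulas with $p$ clauses in which each variable occurs in at most $B$ clauses. No $O(2^{\alpha p})$-time algorithm distinguishes satisfiable formulas of this kind from those in which every assignment falsifies at least $\theta_0p$ clauses.

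The second is a theorem of Bafna, Karthik C. S., and Minzer.

**Proposition 16** ([2]). *Under ETH, there is a constant $C'$ with the following property. Consider 2-CSP instances with $j$ variables, $O(j)$ constraints, and alphabet $\Sigma$. No algorithm running in time $f(j)\,|\Sigma|^{j/\log^{C'}j}$ distinguishes satisfiable instances from those in which every assignment violates at least half of the constraints.*

The reductions below split a formula into blocks and encode symbols by a code. Both are standard devices; see [17, 21]. In each reduction, if some list $\mathcal A_i$ is empty, the input is unsatisfiable and we stop.

*Proof of Theorem 1.* **Item 3.** Put $\theta:=\theta_0/(6B)$ and $k:=\lfloor\theta/(3000\varepsilon)\rfloor$. For small $\varepsilon$, we have $\varepsilon\le\theta/(3000k)$ and $1/\varepsilon\le6000k/\theta$.

Split the $p\ge k$ clauses into $k$ blocks of at most $\lceil p/k\rceil$ clauses. Let $X_i$ be the variables of block $i$, and let $\mathcal A_i$ be the assignments that satisfy this block. We take $\ell:=3\lceil p/k\rceil\le6p/k$, so $N\le k2^\ell$.

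A satisfiable formula gives defect $0$. In the other case, fix any $g$ and any choices $a_i$. Each clause falsified by $g$ contains a variable on which the assignment of its block disagrees with $g$. One disagreement accounts for at most $B$ clauses. The defect is therefore at least $\theta_0p/B\ge\theta k\ell$.

For fixed $k$, the graph of Lemma 13 has $n=O(2^{4p/k})$ vertices. With $c:=\alpha\theta/24000$, an $O(n^{c/\varepsilon})$-time call takes time $O(2^{\alpha p})$. The remaining work takes time $2^{O(p/k)}$, which is $O(2^{\alpha p})$ once $\varepsilon$ is small enough. This contradicts Gap-ETH.

**Items 1 and 2.** Consider a 2-CSP instance with $k$ constraints over $\Sigma$. Encode the symbols by a Hadamard code of length $H\le2|\Sigma|$, so that distinct codewords differ in $H/2$ positions. Replace each CSP variable by $H$ Boolean variables. Let $X_i$ consist of the $\ell:=2H$ Boolean variables of constraint $i$, and let $\mathcal A_i$ consist of the encodings of its satisfying pairs. A satisfiable instance gives defect $0$.

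Suppose instead that every assignment violates at least $\gamma k$ constraints. Given $g$, decode each group of $H$ bits to a symbol with the nearest codeword. The codeword of any other symbol is at distance at least $H/4$ from that group. Each constraint violated by the decoded assignment therefore contributes at least $H/4$ disagreements, whichever $a_i$ is chosen. So the defect is at least $(\gamma/8)\,k\ell$.

By Lemma 13, the two cases can be distinguished with accuracy $\varepsilon=\gamma/(24000k)$ on a graph with $k^{O(k)}|\Sigma|^3$ vertices.

Deciding whether a graph has a clique of size $j$ is W[1]-hard [9], and it is a 2-CSP with $k=\binom j2$ constraints. Taking $\gamma=1/k$ proves item 1. For item 2, take the instances of Proposition 16. Here $\gamma=1/2$, so some $\varepsilon=\Theta(1/j)$ suffices. An algorithm as in item 2 with $C=C'+1$ would contradict the proposition. ∎

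### 3.2 High-Dimensional Euclidean Spaces

We reduce from the closest pair problem, using a theorem of Rubinstein.

**Proposition 17** ([22]). *Under SETH, for every $\xi>0$ there is an $\varepsilon_0>0$ with the following property. Given sets $X,Y\subseteq\{0,1\}^D$ of $N$ vectors each, where $D=O_\xi(\log N)$, the least Hamming distance between $X$ and $Y$ cannot be $(1+\varepsilon_0)$-approximated in time $O(N^{2-\xi})$.*

*Proof of Theorem 3.* We may assume that $\xi<1/2$. By padding, we may also assume that $D=\Theta(\log N)$ is a perfect square. Let $\beta D$ be the least Hamming distance between $X$ and $Y$.

Choose a constant $\zeta>0$ such that a Hamming ball of radius $\zeta D$ has at most $N^{1/3}$ points. By searching these balls around the vectors of $X$, in time $O(N^{3/2})$ we either find $\beta$ or learn that $\beta>\zeta$. It therefore suffices to estimate $\beta$ within a sufficiently small additive constant.

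In $\mathbb R\times\mathbb R\times\mathbb R^D$, take the four *terminals* $u_\pm:=(-10,\pm1,0)$ and $v_\pm:=(10,\pm1,0)$. For $x\in X$ and $y\in Y$, take the points
$$\hat x:=\Bigl(-\frac{19}2,\ 0,\ \frac{2x-\mathbf 1}{4\sqrt D}\Bigr),\qquad\hat y:=\Bigl(\frac{19}2,\ 0,\ \frac{2y-\mathbf 1}{4\sqrt D}\Bigr).$$
The instance consists of these $2N$ points and $J:=KN$ copies of each terminal, where $K$ is a large integer constant.

The distances $\|u_\pm-\hat x\|$ and $\|v_\pm-\hat y\|$ all equal $r:=\sqrt{21}/4$. The least value of $\|\hat x-\hat y\|$ is $\sqrt{361+\beta/4}$. Put
$$F:=12r+4\sqrt{361+\beta/4},$$
and note that $F<90$.

**Claim 18.** *In any spanning tree $T$, and for any choice of one copy of each terminal, the six tree distances between the chosen copies sum to at least $F$.*

*Proof of the claim.* Each of the four distances between $u_\pm$ and $v_\pm$ is at least $20$. If the $u_+u_-$ path visits a point with positive first coordinate, its length is at least $39$, and the sum exceeds $F$. The symmetric statement holds for the $v_+v_-$ path.

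Otherwise the two paths are disjoint. Let the tree path joining them run from $z$ on the first to $z'$ on the second. The sum equals
$$3\,d_T(u_+,u_-)+3\,d_T(v_+,v_-)+4\,d_T(z,z').$$
If neither $z$ nor $z'$ is a copy of a terminal, this is at least $F$. If exactly one is, it is at least $6+6r+78>90$. If both are, it is at least $6+6+80>90$. ◁

Averaging the claim over all choices of copies gives $W(T)\ge J^2F$ for every spanning tree.

For an upper bound, join a closest pair $\hat x,\hat y$. Attach one copy of each of $u_\pm$ to $\hat x$, and one copy of each of $v_\pm$ to $\hat y$. Attach the other copies by edges of length zero, and attach the remaining points to $\hat x$ or $\hat y$ on their own side. Pairs of terminal copies contribute exactly $J^2F$. The other $O(NJ)$ pairs contribute $O(1)$ each. This tree has value $J^2(F+O(1/K))$.

The value of a $(1+\varepsilon)$-approximate tree, which can be computed in time $O(nD)$, thus determines $F$ within $O(\varepsilon+1/K)$. Since $dF/d\beta\ge1/40$ on $[0,1]$, it determines $\beta$ within $O(\varepsilon+1/K)$ as well. As $n=O(N)$, a small enough $\varepsilon$ and a large enough $K$ contradict Proposition 17.

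If distinct points are required, move each point by at most $n^{-2}$. This changes $W(T)/J^2$ by $O(1/n)$ for every tree $T$, so the argument is unaffected. ∎

## 4 Conclusion and Future Directions

We determined how the running time of an approximation scheme for MRCT must grow with $n$ in three settings. It is $n^{\Theta(1/\varepsilon)}$ in general graphs under Gap-ETH. It is essentially quadratic in high-dimensional Euclidean spaces under SETH. It is near-linear in minor-free graphs and in fixed dimension.

Several questions remain. We have no matching lower bound for the factor $(1/\varepsilon)^{O(1/\varepsilon)}$ in planar graphs or in the plane, and separators might reduce it. For bounded ball dimension, the upper and lower bounds differ by a factor of $\log(1/\varepsilon)$ in the exponent. Finally, it would be interesting to obtain the tight bound $n^{\Omega(1/\varepsilon)}$ from ETH alone.
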